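\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}{Problem}

\def\eps{\varepsilon}
\def\one{\mathbf 1}
\def\PP{\mathcal P}
\def\BB{\mathcal B}
\def\Ab{\mathbf A}
\def\Ebb{\mathbb E}
\def\Fbb{\mathbb F}
\def\tr{\operatorname{tr}}

\title{Clique densities in sparse graphs and Markov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We determine how pseudorandom a sparse graph must be for the Counting Lemma and
the Removal Lemma for cliques to hold in its subgraphs. For $K_r$ and an
$(n,d,\lambda)$-graph of density $p$, the sharp condition is
$\lambda=o(p^{\max(3,r-1)}n)$. For $r\ge4$ this lowers the exponent $r$ of
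Conlon, Fox and Zhao to its optimal value. For $r=3$ it disproves the
conjecture of Kohayakawa, R\"odl, Schacht and Skokan that the exponent $2$
suffices. We extend the eigenvalue condition to a scale of smoothness for
singular Markov spaces. On this scale we find the exact threshold for the
existence of the density of each clique, and the exact threshold for the
Counting Lemma for triangles.
\end{abstract}

\section{Introduction}

In the theory of dense graphs, the Counting Lemma ties global structure to
local statistics: graphs that are close in the cut norm have nearly the same
subgraph densities. For sparse graphs this link breaks, already for the
triangle. Alon \cite{Alon} constructed triangle-free graphs whose eigenvalues
are of the same order as those of a random graph. Sah, Sawhney, Tidor and Zhao
\cite{SSTZ} showed that the triangle density can be wrong even when all
normalized subgraph densities are bounded, refuting conjectures of Bollob\'as
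and Riordan \cite{BR}.

The same obstacle appears for limit objects. Kunszenti-Kov\'acs, Lov\'asz and
Szegedy \cite{KLS} constructed densities and homomorphism measures in {\it
Markov spaces}, which are symmetric, possibly singular, probability measures on
the square of a standard Borel space. In the singular case their results cover
triangle-free graphs and cycles. They describe a hierarchy in which smoother
spaces carry densities of more graphs. They leave open where such a theory must
stop, and they ask for a Counting Lemma \cite[Problem 13]{KLS}.

Our aim is to locate the cliques in such a hierarchy. There are two questions.

\medskip

(i) {\it How smooth must a sparse graph or a Markov space be for $K_r$ to have a
robust density in it?}

\medskip

(ii) {\it How smooth must it be for the Counting Lemma for $K_r$ to hold in all
of its subgraphs?}

\medskip

We begin with finite graphs, where smoothness is measured by eigenvalues. An
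{\it $(n,d,\lambda)$-graph} $\Gamma$ is a $d$-regular graph on $n$ nodes whose
nontrivial eigenvalues are at most $\lambda$ in absolute value. Put $p=d/n$. It
is classical that $\Gamma$ has the expected number of copies of $K_r$ if
$\lambda=o(p^{r-1}n)$; see \cite{KS}. Sudakov, Szab\'o and Vu \cite{SSV} proved
Tur\'an's theorem relative to $\Gamma$ under the same condition.

Question (ii) is the one on which the regularity method in $\Gamma$ depends.
Kohayakawa, R\"odl, Schacht and Skokan \cite{KRSS} proved the triangle removal
lemma relative to $\Gamma$ for $\lambda=o(p^3n)$, and conjectured that
$\lambda=o(p^2n)$ is enough. Conlon, Fox and Zhao \cite{CFZ} proved counting and
removal lemmas for all graphs; for $K_r$ they need $\lambda=o(p^rn)$. (Both
papers work in the wider class of jumbled graphs.) Allen, B\"ottcher, Skokan and
Stein \cite{ABSS} improved the exponents for some other graphs. As far as we
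know, the gap between $r-1$ and $r$ has remained open for every $r\ge3$.

We show that the correct exponent is
\[
k_r=\max(3,\,r-1).
\]
For a subgraph $H$ of $\Gamma$, let $g_H$ be its adjacency function on
$V(\Gamma)^2$, divided by $p$. Densities $t(\cdot,\cdot)$ and the cut norm are
taken with respect to the uniform distribution on $V(\Gamma)$.

\begin{theorem}[Counting Lemma]\label{THM:COUNT}
Let $r\ge3$ and $0<\delta\le1$, and let $\Gamma$ be an $(n,d,\lambda)$-graph
with $\lambda\le\delta p^{k_r}n$. Then for every subgraph $H$ of $\Gamma$ and
every symmetric function $W:~V(\Gamma)^2\to[0,1]$,
\[
|t(K_r,g_H)-t(K_r,W)|\le C_r\bigl(\|g_H-W\|_\square^{1/9}+\delta^{1/6}\bigr),
\]
where $C_r$ depends only on $r$.
\end{theorem}

\begin{corollary}[Removal Lemma]\label{COR:REMOVAL}
For every $r\ge3$ and $\gamma>0$ there is a $\delta>0$ with the following
property. If $\Gamma$ is an $(n,d,\lambda)$-graph with $\lambda\le\delta
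p^{k_r}n$, then every subgraph of $\Gamma$ with at most $\delta
p^{\binom r2}n^r$ copies of $K_r$ can be made $K_r$-free by deleting at most
$\gamma pn^2$ edges.
\end{corollary}

Both statements fail if $\delta$ in the eigenvalue bound is replaced by $5$.

\begin{theorem}\label{THM:SHARP}
Let $r\ge3$. For every large prime $q$ there are an $(n,d,\lambda)$-graph
$\Gamma$ with $p\sim1/q$ and $\lambda\le5p^{k_r}n$, and a subgraph $H$ of
$\Gamma$, such that as $q\to\infty$,

\smallskip

{\rm(a)} $\|g_H-c\|_\square\to0$, where $c=1/2$ if $r=3$ and $c=1$ if $r\ge4$;

\smallskip

{\rm(b)} $t(K_r,g_H)\to0$;

\smallskip

{\rm(c)} $\Omega(pn^2)$ edges must be deleted to make $H$ free of $K_r$.

\smallskip

\noindent For $r=3$ there is also a triangle-free subgraph $H'$ with
$\|g_{H'}-1/4\|_\square\to0$.
\end{theorem}

The case $r=3$ disproves the conjecture of \cite{KRSS}, and shows that the
theorem proved there is sharp. The example is an explicit Cayley graph on
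$\Fbb_q^5$. For $r\ge4$ the examples are classical polar graphs, and the new
part is Theorem \ref{THM:COUNT}.

The example for triangles also explains the difficulty in Theorem
\ref{THM:COUNT}. It is natural to fix $r-3$ nodes of the clique and to count
triangles in their common neighborhood. For $r\ge4$ this neighborhood inherits
the eigenvalue condition with exponent $2$ only, and this is not enough. We show
that it inherits something else from the whole graph: a bound on the {\it third
Schatten norm} of the subgraph (Lemma \ref{LEM:LINK}).

\medskip

Now let $(J,\BB,\eta)$ be a Markov space, with marginal $\pi$ and adjacency
operator $\Ab_\eta$ on $L^2(\pi)$. We call $\eta$ {\it $s$-smooth} if there is a
constant $C$ such that for every $M\ge1$ there is a $1$-regular graphon $W$ with
\begin{equation}\label{EQ:SMOOTH}
0\le W\le M,\qquad \|\Ab_\eta-W\|\le CM^{-s}
\end{equation}
in the operator norm. This extends the eigenvalue condition: an
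$(n,d,\lambda)$-graph with $\lambda\le Cp^{s+1}n$ satisfies \eqref{EQ:SMOOTH}
with $W=1$ for $M<1/p$, and with $W=g_\Gamma$ for $M\ge1/p$. Singular spaces can
be $s$-smooth with $s$ arbitrarily large (Example \ref{EXA:ORTH}).

The next theorem answers (i). Partition approximability, the notion of
robustness introduced in \cite{KLS}, is recalled in Section \ref{SEC:NOTATION}.

\begin{theorem}\label{THM:EXIST}
{\rm(a)} If $\eta$ is $s$-smooth, then every graph $G$ with maximum degree less
than $s+1$ has a finite, partition approximable homomorphism measure $\eta^G$.
In particular, $K_r$ has one if $s>r-2$.

\smallskip

{\rm(b)} For every $r\ge3$ there are a Markov space that is $s$-smooth for all
$s<r-2$, and a generating partition sequence $(\PP_i)$, such that
$t(K_r,\eta_{\PP_i})$ has lower limit $0$ and upper limit $\infty$.
\end{theorem}

Part (b) also shows that the oscillation asked about in \cite[Problem 16]{KLS}
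does occur.

To ask (ii) in a Markov space, we represent a subgraph by a symmetric
stepfunction $g:~J^2\to[0,1]$. Its edge measure is $g\cdot\eta$, and its density
of $G$ is
\[
t_\eta(G,g)=\int\prod_{uv\in E(G)}g(x_u,x_v)\,d\eta^G(x).
\]
We say that {\it the Counting Lemma for $G$ holds in $\eta$} if $t_\eta(G,g)$ is
a uniformly continuous function of $g\cdot\eta$ in the cut norm.

\begin{theorem}\label{THM:MARKOV-COUNT}
{\rm(a)} The Counting Lemma for $K_3$ holds in every Markov space that is
$s$-smooth for some $s>2$.

\smallskip

{\rm(b)} It fails in a Markov space that is $s$-smooth for all $s<2$.
\end{theorem}

So the triangle occupies two different levels of the hierarchy. Its density
exists above $s=1$, but it obeys the Counting Lemma only above $s=2$. For larger
cliques we prove the Counting Lemma in finite graphs and bounded graphons; the
singular case is left open.

Theorem \ref{THM:COUNT} and Corollary \ref{COR:REMOVAL} are proved in Section
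\ref{SEC:COUNT}, Theorem \ref{THM:SHARP} in Section \ref{SEC:EXAMPLES}, and the
results on Markov spaces in Section \ref{SEC:MARKOV}. The Appendix shows that
$k_r$ is the correct exponent for jumbled graphs as well; there our sufficient
condition loses a factor $\log(2/p)$.

\section{Preliminaries}

\subsection{Notation}\label{SEC:NOTATION}

Let $(J,\BB,\pi)$ be a standard probability space. Integrals are taken with
respect to powers of $\pi$ unless another measure is shown. A {\it kernel} is a
bounded measurable function $f:~J^2\to\mathbb R$, not necessarily symmetric. We
identify it with its integral operator on $L^2(\pi)$, and write
$f_x=f(x,\cdot)$. A {\it $1$-regular graphon} is a symmetric nonnegative kernel
$W$ with $\int W_x=1$ for all $x$. If $G=(V,E)$ is a graph with oriented edges,
and a kernel $f_e$ is given for each edge, then
\[
t(G,(f_e))=\int\prod_{uv\in E}f_{uv}(x_u,x_v)\,dx.
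\]
We write $t(G,f)$ if all the kernels equal $f$.

For an operator $B$ on $L^2(\pi)$, we denote the operator norm by $\|B\|$, and
put $\|B\|_\square=\sup_{X,Y}|\langle\one_X,B\one_Y\rangle|$. The Schatten norm
$\|B\|_{S_k}$ is the $\ell^k$-norm of the sequence of singular values. For a
kernel, $\|f\|_{S_2}$ is the $L^2$-norm $\|f\|_2$. Schatten norms do not increase
under multiplication by a contraction, and
\begin{equation}\label{EQ:HOLDER}
|\tr(B_1B_2B_3)|\le\|B_1\|_{S_3}\|B_2\|_{S_3}\|B_3\|_{S_3};
\end{equation}
see \cite[Chapter 2]{Simon}. If $\Phi$ and $\Psi$ are square integrable
functions from $J$ to a Hilbert space, with coordinates $\Phi_i$ and $\Psi_i$,
then the Cauchy--Schwarz inequality gives
\begin{equation}\label{EQ:VECTOR}
\sum_i|\langle\Phi_i,B\Psi_i\rangle|\le\|B\|\,\|\Phi\|_2\|\Psi\|_2.
\end{equation}

The adjacency operator of a Markov space is defined by $\langle a,\Ab_\eta
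b\rangle=\int a(x)b(y)\,d\eta(x,y)$. For a finite partition $\PP$ of $J$ into
sets of positive measure, let $\Ebb_\PP$ be the conditional expectation, and let
$f_\PP=\Ebb_\PP f\Ebb_\PP$. The operator $\Ebb_\PP\Ab_\eta\Ebb_\PP$ is a
$1$-regular graphon, denoted by $\eta_\PP$. Let $\eta_\PP^G$ be the measure on
$J^V$ with density $\prod_{uv\in E}\eta_\PP(x_u,x_v)$. A refining sequence
$(\PP_i)$ is {\it generating} if its classes generate $\BB$, and {\it
exhausting} if they do so up to null sets. Following \cite{KLS}, a measure
$\eta^G$ on $J^V$ is a {\it partition approximable homomorphism measure} if
$\eta_{\PP_i}^G(X)\to\eta^G(X)$ for every box $X=\prod_vX_v$ and every exhausting
sequence.

\subsection{Removing an edge}

The next two lemmas are a weighted form of the usual way of counting subgraphs
of a pseudorandom graph; compare \cite[Section 3]{CFZ}. Given nonnegative
kernels $N_e$ on the edges of a graph $F$ and nonnegative functions $\alpha_v$
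on its nodes, put
\[
Z(F)=\int\prod_{v\in V(F)}\alpha_v(x_v)\prod_{uv\in E(F)}N_{uv}(x_u,x_v)\,dx.
\]

\begin{lemma}\label{LEM:EDGE}
Let $G$ have maximum degree at most $\Delta$, let $uv\in E(G)$, and let
$M\ge1$. Suppose that $|f_e|\le N_e\le M$ for every edge $e\ne uv$, and
$|a_w|\le\alpha_w\le A$ for every node $w$. Then
\[
\Bigl|\int\prod_wa_w\prod_ef_e\Bigr|\le\|f_{uv}\|\,AM^{\Delta-1}
\sqrt{Z(G\setminus u)\,Z(G\setminus v)}.
\]
\end{lemma}

\begin{proof}
Fix all variables but $x_u$ and $x_v$. Let $h_u(x_u)$ be the product of
$\alpha_u$ and of the $N_e$ on the edges $e\ne uv$ at $u$. Define $h_v$
similarly, and let $\rho$ be the product of the remaining majorants. The
integral over $x_u,x_v$ is at most $\rho\|f_{uv}\|\|h_u\|_2\|h_v\|_2$ in absolute
value. We have $h_u^2\le AM^{\Delta-1}h_u$ and $\int\rho h_u=Z(G\setminus v)$,
and likewise for $v$. Apply Cauchy--Schwarz in the other variables.
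\end{proof}

\begin{lemma}\label{LEM:HOST}
Let $F$ have maximum degree at most $\Delta$. Let $N_e=\nu$ for every edge,
where $0\le\nu\le M$ and $M\ge1$, and let $0\le\alpha_v\le A$. If
$\kappa=\|\nu-1\|AM^{\Delta-1}\le1$, then
\[
\Bigl|Z(F)-\prod_v\int\alpha_v\Bigr|\le C_F\,\kappa\prod_v\Bigl(1+\int\alpha_v\Bigr).
\]
\end{lemma}

\begin{proof}
We use induction on the number of edges. Without edges the left side is $0$.
By Lemma \ref{LEM:EDGE} with $f_{uv}=\nu-1$, deleting an edge $uv$ changes $Z(F)$
by at most $\kappa\sqrt{Z(F\setminus u)Z(F\setminus v)}$. By induction, both
factors under the root are $O(\prod_w(1+\int\alpha_w))$.
\end{proof}

We also need to pass from the cut norm to the operator norm.

\begin{lemma}\label{LEM:CUT}
Let $\Ab$ and $B$ be operators with $|\langle a,Bb\rangle|\le\langle
|a|,\Ab|b|\rangle$ for all $a,b$. Suppose that $\|\Ab-W\|\le\eps$ for a kernel
$0\le W\le M$. Then for every $R>0$,
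\[
\|B\|\le4R^2\|B\|_\square+2M/R+2\eps.
\]
\end{lemma}

\begin{proof}
For unit vectors $a,b$, write $a=a'+a''$ with $a'=a\one_{|a|\le R}$, and
similarly for $b$. Then $|\langle a',Bb'\rangle|\le4R^2\|B\|_\square$. Since
$\|a''\|_1,\|b''\|_1\le1/R$, both $|\langle a'',Bb\rangle|$ and $|\langle
a',Bb''\rangle|$ are at most $M/R+\eps$.
\end{proof}

\section{The Counting Lemma for cliques}\label{SEC:COUNT}

Throughout this section, $\nu$ is a $1$-regular graphon with
\[
0\le\nu\le M,\qquad D=\nu-1,\qquad\|D\|\le\eps.
\]
For an $(n,d,\lambda)$-graph we can take $\nu=g_\Gamma$, $M=1/p$ and
$\eps=\lambda/d$. If $|f|\le\nu$, then $\|f\|\le1$, and every row and column of
$f$ has squared $L^2$-norm at most $M$. The letter $C$ denotes constants
depending only on the size of the clique.

\subsection{Triangles}

The proof of the following lemma squares a test function and then replaces the
majorant by $1$. This device comes from the transference arguments of
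\cite{GT,CFZ}; we apply it to a test function built from the spectrum.

\begin{lemma}\label{LEM:S3}
If $|f|\le\nu$, then $\|f\|_{S_3}^3\le\|f\|+M\sqrt\eps$.
\end{lemma}

\begin{proof}
Take a singular value decomposition $f(x,y)=\sum_i\mu_ia_i(x)b_i(y)$. Define
$\phi(x)=(\mu_ia_i(x))_i$, $\psi(y)=(\mu_ib_i(y))_i$ and
$K(x,y)=\langle\phi(x),\psi(y)\rangle$. Almost everywhere we have
$|\phi(x)|^2=\|f_x\|_2^2\le M$, and similarly $|\psi(y)|^2\le M$. Put
$X=\sum_i\mu_i^3=\int fK$. Since $|f|\le\nu$ and $\int\nu=1$,
\[
X^2\le\int\nu K^2=\int K^2+\int DK^2.
\]
The first term is $\sum_i\mu_i^4\le\|f\|X$. The second is at most $\eps M^2$, by
\eqref{EQ:VECTOR} with $\Phi=\phi\otimes\phi$ and $\Psi=\psi\otimes\psi$. So
$X^2\le\|f\|X+\eps M^2$, and the lemma follows.
\end{proof}

By \eqref{EQ:HOLDER}, this already counts triangles when $\eps M^2$ is small.

\subsection{Schatten norms in common neighborhoods}

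Fix $m\ge1$. For $y\in J^m$, put
\[
\omega(y)=\prod_{i<j}\nu(y_i,y_j),\qquad\alpha_y(x)=\prod_{i=1}^m\nu(x,y_i).
\]
So $\omega$ is the weight of $y$ as a clique, and $\alpha_y$ is the normalized
indicator of its common neighborhood. The restriction of a kernel $f$ to this
neighborhood is represented by
\[
f^y(x,z)=\sqrt{\alpha_y(x)}\,f(x,z)\sqrt{\alpha_y(z)}.
\]
The following is the main step of the proof.

\begin{lemma}\label{LEM:LINK}
Let $\eps\le\delta M^{-(m+1)}$ with $\delta\le1$. If $|f|\le\nu$, then
\[
\int\omega(y)\,\|f^y\|_{S_3}^3\,dy\le\|f\|_{S_3}^3+C\delta.
\]
\end{lemma}

We first prove an estimate about $\nu$ alone. Let
\[
\Theta(x,x',z)=\int\omega(y)\,\alpha_y(x)\alpha_y(x')\alpha_y(z)\,dy
\]
be the normalized number of $m$-cliques joined to three given points, and let
\[
E(x,x')=\int\nu(x,z)\nu(x',z)\,|\Theta(x,x',z)-1|\,dz.
\]

\begin{lemma}\label{LEM:ERROR}
If $\eps\le\delta M^{-(m+1)}$ with $\delta\le1$, then $\|E\|_2^2\le C\delta^2/M$.
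\end{lemma}

\begin{proof}
Note that $\eps^2M^{2m+1}\le\delta^2/M$. Let $\sigma(x,x')=\int\nu_x\nu_{x'}$ be
the codegree function. By $1$-regularity, $\sigma-1$ is the operator square of
$D$, and so
\begin{equation}\label{EQ:CODEG}
0\le\sigma\le M,\qquad\|\sigma-1\|_2^2\le\eps^2\|D\|_2^2\le\eps^2M.
\end{equation}
Let $1\le j\le m+1$, and give each node of $K_j$ one of the weights
$\nu_x\nu_{x'}$ and $\nu_{x'}$. Lemma \ref{LEM:HOST} with $A=M^2$ and $\Delta=m$
gives
\begin{equation}\label{EQ:EXT}
Z(K_j)\le C\,(1+\sigma(x,x'))^j.
\end{equation}

\smallskip

{\it Pairs with $\sigma>2$.} The integral of $\nu(x,z)\nu(x',z)\Theta(x,x',z)$
over $z$ is $Z(K_{m+1})$ with all weights equal to $\nu_x\nu_{x'}$. So $E\le
C\sigma^{m+1}\le2CM^m(\sigma-1)$ on these pairs. By \eqref{EQ:CODEG}, they
contribute $O(\eps^2M^{2m+1})$ to $\|E\|_2^2$.

\smallskip

{\it Pairs with $\sigma\le2$.} The expansion
\[
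\alpha_y(x)=1+\sum_{i=1}^mD(x,y_i)\prod_{j<i}\nu(x,y_j)
\]
gives a decomposition $\Theta=\Theta_0+\Theta_1+\dots+\Theta_m$, where
$\Theta_0$ does not depend on $x$. Hence $E\le E_0+\dots+E_m$, where $E_0$ is
defined like $E$ with $|\Theta_0-1|$ in place of $|\Theta-1|$, and $E_i$ with
$|\Theta_i|$.

Let $1\le i\le m$. Collect $z$ and the $y_j$ with $j\ne i$, in this order, into a
vector $w\in J^m$, and put $h_{x',w}=\nu_{x'}\alpha_w$. Integrating over $y_i$
first, we get
\[
E_i(x,x')\le\int\rho(w)\,|(Dh_{x',w})(x)|\,dw,\qquad
\rho(w)=\omega(w)\alpha_w(x')\prod_{j\le i}\nu(x,w_j).
\]
If $\sigma(x,x')\le2$, then $\int\rho\le C$ by \eqref{EQ:EXT}. Moreover,
$\rho(w)\le M^m\omega(w)\alpha_w(x')$. By Cauchy--Schwarz,
\[
E_i(x,x')^2\le CM^m\int\omega(w)\alpha_w(x')\,|(Dh_{x',w})(x)|^2\,dw.
\]
Integrate the right side over all $x$, using
$\|Dh_{x',w}\|_2^2\le\eps^2M^{m+1}\int h_{x',w}$, and then over $x'$. This gives
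\[
\int_{\sigma\le2}E_i^2\le C\eps^2M^{2m+1}\,t(K_{m+2},\nu).
\]
The last density is bounded by a constant, by Lemma \ref{LEM:HOST} with $A=1$.

It remains to treat $E_0$. The number $\Theta_0(x',z)$ is $Z(K_m)$ with all
weights equal to $\nu_{x'}\nu_z$. For $m=1$ it equals $\sigma(x',z)$. For
$m\ge2$, Lemma \ref{LEM:HOST} applies with $A=M^2$, $\Delta=m-1$ and
$\kappa\le\delta/M$. In both cases,
\[
|\Theta_0-\sigma^m|\le C\frac\delta M(1+\sigma^m).
\]
By \eqref{EQ:CODEG}, $\|\sigma^m-1\|_2\le mM^{m-1}\|\sigma-1\|_2\le m\delta/M$.
Hence $\|\Theta_0-1\|_2\le C\delta/M$. Finally, by Cauchy--Schwarz and
$1$-regularity,
\[
\int_{\sigma\le2}E_0^2\le2\int\nu\,(\Theta_0-1)^2\le2M\|\Theta_0-1\|_2^2
=O(\delta^2/M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:LINK}]
Let $V=(ff^*)^{1/2}$ and $V'=(f^*f)^{1/2}$. These are Hilbert--Schmidt operators
with $\|V\|_2=\|V'\|_2=\|f\|_2\le\sqrt M$, and they do not depend on $y$. The
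singular value decomposition of $f$ shows that for all $a,b\in L^2(\pi)$,
\begin{equation}\label{EQ:SCHWARZ}
2\langle a,fb\rangle\le\langle a,Va\rangle+\langle b,V'b\rangle.
\end{equation}

Fix $y$. Let $T$ be multiplication by $\sqrt{\alpha_y}$, and put $L=f^y=TfT$. Let
$\kappa_j$ be the singular values of $L$, with left and right singular vectors
$u_j$ and $v_j$. Apply \eqref{EQ:SCHWARZ} to $\kappa_j=\langle
Tu_j,fTv_j\rangle$, multiply by $\kappa_j^2$, and sum over $j$. We obtain
\[
2\|L\|_{S_3}^3\le\tr(TVTLL^*)+\tr(TV'TL^*L).
\]
The first trace equals
\[
\int V(x,x')f(x,z)f(x',z)\,\alpha_y(x)\alpha_y(x')\alpha_y(z)\,dx\,dx'\,dz.
\]
Its integral against $\omega(y)\,dy$ is
\[
\int V(x,x')f(x,z)f(x',z)\,\Theta(x,x',z)\le\tr(Vff^*)+\int|V(x,x')|\,E(x,x').
\]
Here $\tr(Vff^*)=\|f\|_{S_3}^3$. The last integral is at most
$\|V\|_2\|E\|_2\le C\delta$, by Lemma \ref{LEM:ERROR}. The second trace is
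handled in the same way, with $f^*$ in place of $f$.
\end{proof}

\subsection{Counting and removal}

\begin{theorem}\label{THM:KERNEL}
Let $r\ge3$ and $\eps\le\delta M^{-(k_r-1)}$, where $\delta\le1$. If
$|f_e|\le\nu$ for every edge $e$ of $K_r$, then
\[
|t(K_r,(f_e))|\le C\bigl(\min_e\|f_e\|_\square^{1/9}+\delta^{1/6}\bigr).
\]
\end{theorem}

\begin{proof}
Let the minimum be attained on the edge $12$. We claim that
\begin{equation}\label{EQ:PRODUCT}
|t(K_r,(f_e))|\le\prod_{e\in\{12,23,31\}}\bigl(\|f_e\|_{S_3}^3+C\delta\bigr)^{1/3}.
\end{equation}
For $r=3$ this follows from \eqref{EQ:HOLDER}. For $r\ge4$, let $m=r-3$, and fix
the images $y\in J^m$ of the nodes $4,\dots,r$. The edges among these nodes
contribute a factor of absolute value at most $\omega(y)$. The edges from them to
a node $i\in\{1,2,3\}$ contribute $b_i(x_i)\alpha_y(x_i)$, where $|b_i|\le1$.
Regarding the $b_i$ as multiplication operators, we can write the integral over
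$x_1,x_2,x_3$ as
\[
\tr\bigl(b_1f_{12}^y\,b_2f_{23}^y\,b_3f_{31}^y\bigr).
\]
Now \eqref{EQ:PRODUCT} follows from \eqref{EQ:HOLDER}, H\"older's inequality for
the measure $\omega(y)\,dy$, and Lemma \ref{LEM:LINK}. That lemma applies because
$m+1=k_r-1$.

Since $k_r\ge3$, Lemma \ref{LEM:S3} gives
$\|f_e\|_{S_3}^3\le\|f_e\|+\sqrt\delta\le2$. We may assume that $f_{12}\ne0$.
Lemma \ref{LEM:CUT}, with $\Ab=\nu$, the constant kernel $W=1$ and
$R=\|f_{12}\|_\square^{-1/3}$, gives
$\|f_{12}\|\le6\|f_{12}\|_\square^{1/3}+2\eps$. Substituting into
\eqref{EQ:PRODUCT} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:COUNT}]
Take $\nu=(g_\Gamma+1)/2$, $M=1/p$ and $\eps=\lambda/d\le\delta p^{k_r-1}$. The
kernels $g_H$, $W$ and $g_H-W$ are bounded by $2\nu$ in absolute value. Replace
$g_H$ by $W$ on one edge at a time, and apply Theorem \ref{THM:KERNEL} to each
difference.
\end{proof}

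The passage from counting to removal is standard (cf.~\cite{KRSS,CFZ}). It uses
the dense removal lemma \cite{EFR}: for every $\gamma>0$ there is a $\gamma'>0$
such that every graph with $n$ nodes and at most $\gamma'n^r$ copies of $K_r$ can
be made $K_r$-free by deleting at most $\gamma n^2$ edges.

\begin{proof}[Proof of Corollary \ref{COR:REMOVAL}]
Let $\gamma\le1$. It suffices to delete $O(\gamma)pn^2$ edges. Choose $\theta$
small in terms of $r$, $\gamma$ and $\gamma'$, and then $\delta$ small in terms
of $\theta$. Put $g=g_H$ and $\nu=g_\Gamma$, so that $\|\nu-1\|\le\delta$. Since
$\lambda\ge1$, we have $n\ge1/\delta$. For every partition $\PP$,
\[
\|\nu_\PP-1\|_2^2\le|\PP|\delta^2,\qquad
\|g_\PP\|_2^2\le\|\nu_\PP\|_2^2\le1+|\PP|\delta^2.
\]
We run the argument of Frieze and Kannan \cite{FK}, starting from the trivial
partition. If $\|g-g_\PP\|_\square>\theta$, then refining $\PP$ by two
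witnessing sets increases $\|g_\PP\|_2^2$ by more than $\theta^2$. So we reach a
partition with $\|g-g_\PP\|_\square\le\theta$, whose size is bounded in terms of
$\theta$, and for which $\|\nu_\PP-1\|_2\le\theta$.

Let $W=\min(g_\PP,1)$. Then $\|g-W\|_\square\le2\theta$, and Theorem
\ref{THM:COUNT} gives $t(K_r,W)\le\gamma^{\binom r2}\gamma'$. So the set
$R=\{g_\PP\ge\gamma\}$ satisfies $t(K_r,\one_R)\le\gamma'$. By the dense removal
lemma, $R$ contains a $K_r$-free simple graph $R'$ with $\pi^2(R\setminus
R')\le2\gamma+1/n\le3\gamma$.

Call a product of two classes of $\PP$ {\it bad} if it is not contained in $R$,
or if $R\setminus R'$ fills at least an $r^{-2}$ fraction of it. Delete the edges
of $H$ in all bad products. The integral of $g$ over these equals that of
$g_\PP$, which is at most $\gamma+3r^2\gamma+\theta$. Suppose that a copy of
$K_r$ survives, with nodes in the classes $P_1,\dots,P_r$ (not necessarily
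distinct). Choose $x_i\in P_i$ uniformly and independently. With probability at
least $1-\binom r2r^{-2}>0$, all pairs $x_ix_j$ are edges of $R'$, a
contradiction.
\end{proof}

\section{Examples over finite fields}\label{SEC:EXAMPLES}

In this section we prove Theorem \ref{THM:SHARP}. Let $q$ be an odd prime, let
$e(x)=\exp(2\pi ix/q)$, and let $\chi$ be the quadratic character of $\Fbb_q$,
with $\chi(0)=0$. We use the evaluation of Gauss sums: for $a\ne0$ and any $\xi$,
\begin{equation}\label{EQ:GAUSS}
\sum_ue(au^2+\xi u)=\mathfrak g\,\chi(a)\,e\Bigl(-\frac{\xi^2}{4a}\Bigr),
\qquad\Bigl|\sum_u\chi(u)e(\xi u)\Bigr|\le\sqrt q,
\end{equation}
where $\mathfrak g$ is a constant with $|\mathfrak g|=\sqrt q$. Our graphs are
Cayley graphs, so their eigenvalues are character sums over the generating set.

\subsection{Triangles}\label{SSEC:TRIANGLE-EX}

With the convention $1/0=0$, define subsets of $\Fbb_q^5$ by
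\begin{align*}
S&=\Bigl\{\Bigl(a,\,b,\,u,\,v,\,\frac{u^2}a+\frac{v^2}b\Bigr):~(a,b,u,v)\in\Fbb_q^4\setminus\{0\}\Bigr\},\\
S'&=\{s\in S:~\chi(-ab)=-1\}.
\end{align*}
Both sets are invariant under $s\mapsto-s$. Let $\Gamma=\Gamma_q$ and $H=H_q$ be
their Cayley graphs. Then $n=q^5$ and $d=q^4-1$.

\begin{lemma}\label{LEM:EIGEN}
The graph $\Gamma_q$ is an $(n,d,4q^2+1)$-graph, and
$\|g_H-\frac12g_\Gamma\|=O(1/q)$.
\end{lemma}

\begin{proof}
The eigenvalue of $\Gamma$ at the frequency $(\alpha,\beta,\xi,\zeta,\tau)$ is
$T(\alpha,\xi,\tau)\,T(\beta,\zeta,\tau)-1$, where
\[
T(\alpha,\xi,\tau)=\sum_{a,u}e\Bigl(\alpha a+\xi u+\frac{\tau u^2}a\Bigr).
\]
If $\tau=0$ and the frequency is nonzero, then one of the two factors vanishes.
If $\tau\ne0$, then the terms with $a=0$ contribute at most $q$. By
\eqref{EQ:GAUSS}, the others sum to
\begin{equation}\label{EQ:T}
\mathfrak g\,\chi(\tau)\sum_{a\ne0}\chi(a)\,e\Bigl(\Bigl(\alpha-\frac{\xi^2}{4\tau}\Bigr)a\Bigr),
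\end{equation}
which has absolute value at most $q$. So $|T|\le2q$, proving the first claim.

Let $T^\chi$ be the sum $T$ with an extra factor $\chi(a)$. For $\tau\ne0$ this
cancels the character in \eqref{EQ:T}, and $|T^\chi|\le q^{3/2}$. For $\tau=0$
the same bound follows from \eqref{EQ:GAUSS}. So all Fourier coefficients of
$\chi(-ab)\one_S$ are at most $q^3$ in absolute value. The function
$\one_S-2\one_{S'}$ differs from it by $1$ at fewer than $2q^3$ points, those
with $ab=0$. Hence $\|g_\Gamma-2g_H\|\le3q^3/d$.
\end{proof}

For $y,z\in\Fbb_q$, consider the plane
\[
\Pi_{y,z}=\{(a,\,b,\,ya,\,zb,\,y^2a+z^2b):~a,b\in\Fbb_q\}.
\]
Its points with $ab\ne0$ belong to $S$, and every point of $S'$ lies in exactly
one of these planes.

\begin{lemma}\label{LEM:PLANES}
If $s_1,s_2,s_3\in S'$ and $s_1+s_2+s_3=0$, then the three points lie in the same
plane $\Pi_{y,z}$.
\end{lemma}

\begin{proof}
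Let $a_i,b_i,u_i,v_i$ be the first four coordinates of $s_i$. Put
$X=a_2u_1-a_1u_2$ and $Y=b_2v_1-b_1v_2$. Then
\[
\sum_{i=1}^3\frac{u_i^2}{a_i}=\frac{u_1^2}{a_1}+\frac{u_2^2}{a_2}-\frac{(u_1+u_2)^2}{a_1+a_2}
=-\frac{X^2}{a_1a_2a_3},
\]
and similarly for the $v_i$. Since the fifth coordinates sum to zero,
\[
\frac{X^2}{a_1a_2a_3}+\frac{Y^2}{b_1b_2b_3}=0.
\]
Unless $X=Y=0$, it follows that $-a_1a_2a_3b_1b_2b_3$ is a square. But this is
the product of the three non-squares $-a_ib_i$. So $X=Y=0$, which means that
$s_1$ and $s_2$ lie in the same plane. Then so does $s_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:SHARP} for $r=3$]
Since $p^3n\sim q^2$, Lemma \ref{LEM:EIGEN} gives the bound on $\lambda$ and
(a). By Lemma \ref{LEM:PLANES}, every edge of $H$ is in at most $q^2$ triangles.
So $t(K_3,g_H)\le ndq^2/(pn)^3=O(1/q)$, which is (b).

Take an edge of $H$ whose difference vector starts with $(a,b)$. The triangles
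containing it correspond to the pairs $(a',b')$ with
\[
\chi(-a'b')=\chi(-(a+a')(b+b'))=-1.
\]
For each $a'\notin\{0,-a\}$, this prescribes the signs $\chi(b')$ and
$\chi(b+b')$. Since $\sum_{b'}\chi(b'(b+b'))=-1$, there are at least $(q-5)/4$
solutions $b'$. So $H$ has at least $|E(H)|(q-2)(q-5)/12$ triangles. Deleting an
edge destroys at most $q^2$ of them, which proves (c).

To get $H'$ we use random bipartitions, as in Conlon's construction \cite{Con}.
Toss a fair coin for each pair consisting of a node and a plane $\Pi_{y,z}$. Keep
an edge $xx'$ of $H$ if the coins of $x$ and $x'$ for the plane containing $x-x'$
differ. By Lemma \ref{LEM:PLANES}, no triangle survives. Each edge is kept with
probability $1/2$, there are $nq^2$ coins, and each affects at most $q^2$ edges.
By Azuma's inequality, the number of edges kept between two given sets deviates
from its mean by more than $q^{-1/2}nd$ with probability $\exp(-\Omega(nq))$.
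There are only $4^n$ pairs of sets, so some outcome satisfies
$\|g_{H'}-\frac12g_H\|_\square\le q^{-1/2}$.
\end{proof}

\subsection{Larger cliques}\label{SSEC:POLAR}

Let $r\ge3$ and $\ell=r-1$. Let $Q^+$ and $Q^-$ be the hyperbolic and the
elliptic quadratic form on $\Fbb_q^{2\ell}$. We use two standard facts (see
\cite{BVM}). The form $Q^\pm$ has $N_\ell^\pm=(q^\ell\mp1)(q^{\ell-1}\pm1)$
nonzero zeros. If it vanishes on a subspace $U$, then it induces a form of the
same type on $U^\perp/U$.

The {\it affine polar graph} $\Gamma_q^\pm$ joins two distinct points $x,x'$ if
$Q^\pm(x-x')=0$. Here $n=q^{2\ell}$ and $p\sim1/q$. Writing the indicator of
$Q^\pm=0$ as $q^{-1}\sum_ae(aQ^\pm)$ and using \eqref{EQ:GAUSS}, we see that one
can take $\lambda=q^\ell+1\sim p^{r-1}n$.

\begin{lemma}\label{LEM:POLAR}
As $q\to\infty$, we have $t(K_r,g_{\Gamma_q^+})\to2$ and
$t(K_r,g_{\Gamma_q^-})\to0$.
\end{lemma}

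\begin{proof}
Put one node of the clique at $0$. The others form an $\ell$-tuple spanning a
subspace on which the form vanishes. The number of such tuples is to be divided
by
\[
n^\ell p^{\binom r2}\sim\prod_{i=0}^{\ell-1}q^{2\ell-i-1}.
\]
There are $\prod_{i=0}^{\ell-1}q^iN_{\ell-i}^\pm$ linearly independent tuples.
Since $N_k^\pm\sim q^{2k-1}$ for $k\ge2$, while $N_1^+\sim2q$ and $N_1^-=0$,
these give the stated limits. The number of tuples of rank $k<\ell$ is
$O\bigl(q^{k(\ell-k)}\prod_{i<k}q^{2\ell-i-1}\bigr)$. This is negligible, because
$2\ell-i-1\ge\ell>k$ for all $i<\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:SHARP} for $r\ge4$]
Take $H=\Gamma=\Gamma_q^-$. Part (a) follows from the eigenvalue bound, and (b)
from Lemma \ref{LEM:POLAR}. The affine line through any edge is a clique, so the
edge set is partitioned into copies of $K_q$. By Tur\'an's theorem, a fraction
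$1/(r-1)-o(1)$ of the edges must be deleted from each of them. This gives (c).
\end{proof}

\section{Smooth Markov spaces}\label{SEC:MARKOV}

We start with a $2$-adic relative of the orthogonality spaces discussed in
\cite{KLS}.

\begin{example}\label{EXA:ORTH}
Let $\ell\ge3$, and let $J$ consist of the $2$-adic integer vectors of length
$\ell$ with at least one odd coordinate, with normalized Haar measure. For
$j\ge1$, let $W_j(x,y)=c2^j$ if $2^j$ divides $x\cdot y$, and $0$ otherwise.
These graphons are $1$-regular for $c=(1-2^{-\ell})/(1-2^{1-\ell})$. For $j\ge2$,
the difference $W_j-W_{j-1}$ is the sum of the kernels $c\exp(2\pi ia\,x\cdot
y/2^j)$ over odd residues $a$. Each of them has norm $O(2^{-j\ell/2})$, by
Parseval's identity. So the weak limit of the $W_j$, a singular measure supported
on orthogonal pairs, is $(\ell/2-1)$-smooth.
\end{example}

\subsection{Partition approximation}

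\begin{proof}[Proof of Theorem \ref{THM:EXIST}(a)]
We use a decomposition of Littlewood--Paley type. Let $W_j$ satisfy
\eqref{EQ:SMOOTH} with $M=2^j$, for $j\ge0$. Put $W_{-1}=0$ and
$D_j=W_j-W_{j-1}$, so that $\|D_j\|=O(2^{-js})$. Fix $\Delta<s+1$, and put
$\theta=s+1-\Delta>0$. We claim that if $G=(V,E)$ has maximum degree at most
$\Delta$, then
\begin{equation}\label{EQ:DECAY}
\Bigl|\int_X\prod_{e\in E}D_{j_e}\Bigr|\le C_G\,2^{-\theta\max_ej_e}
\end{equation}
for every box $X\subseteq J^V$ and all indices $(j_e)$. Here $C_G$ depends only
on $G$, $s$ and the constant in \eqref{EQ:SMOOTH}.

We use induction on $|E|$, the case without edges being trivial. The right side
of \eqref{EQ:DECAY} is summable over all $(j_e)$. So for graphs $F$ with fewer
edges, the densities $t(F,(W_{j_e}))$ are bounded uniformly in $(j_e)$. Choose an
edge $uv$ with the largest index $j$, and apply Lemma \ref{LEM:EDGE} with
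$N_e=W_{j_e}+W_{j_e-1}\le2^{j+1}$ and $\alpha_w=1$. This gives the bound
$O(2^{-js}2^{j(\Delta-1)})$, proving \eqref{EQ:DECAY}.

Hence we can define, for every box $X$,
\begin{equation}\label{EQ:SERIES}
\eta^G(X)=\sum_{(j_e)}\int_X\prod_{e\in E}D_{j_e}
=\lim_{j\to\infty}\int_X\prod_{uv\in E}W_j(x_u,x_v).
\end{equation}
This set function is nonnegative, finite and finitely additive. By dominated
convergence in the series, $\eta^G(Y\times J^{V\setminus v})\to0$ as
$\pi(Y)\to0$. Give $J$ a Polish topology inducing $\BB$. The inner regularity of
$\pi$ then shows that every box can be approximated from inside by compact boxes.
A nonnegative additive set function with this property is countably additive
\cite[Theorem 1.4.3]{Bog}. So $\eta^G$ extends to a measure, whose marginals on
single nodes are absolutely continuous with respect to $\pi$.

For any partition $\PP$, the graphons $(W_j)_\PP$ satisfy \eqref{EQ:SMOOTH} for
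$\eta_\PP$ with the same constant. They converge to $\eta_\PP$ uniformly, since
they lie in a space of finite dimension. So $\eta_\PP^G(X)$ is given by the series
in \eqref{EQ:SERIES} with $(D_j)_\PP$ in place of $D_j$, and \eqref{EQ:DECAY}
holds uniformly in $\PP$. Along an exhausting sequence, $(D_j)_{\PP_i}\to D_j$
boundedly and almost everywhere, by martingale convergence. Dominated convergence
now gives $\eta_{\PP_i}^G(X)\to\eta^G(X)$.
\end{proof}

\subsection{Triangle densities and the spectrum}

For a symmetric function $h:~J^2\to[-1,1]$, define the operator $\Ab_h$ by
$\langle a,\Ab_hb\rangle=\int a(x)b(y)h(x,y)\,d\eta$. The cut norm of
$h\cdot\eta$ is $\|\Ab_h\|_\square$. The next lemma is the counterpart of Lemma
\ref{LEM:S3} for singular spaces.

\begin{lemma}\label{LEM:SINGULAR}
If $\eta$ satisfies \eqref{EQ:SMOOTH}, then for every $h$ and $\PP$, the $N$-th
largest singular value of $\Ebb_\PP\Ab_h\Ebb_\PP$ is at most
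$\sqrt{1+C}\,N^{-s/(2s+2)}$.
\end{lemma}

\begin{proof}
We may assume that this singular value $\mu_N$ is positive. Let the coordinates
of $\phi,\psi:~J\to\mathbb R^N$ be the first $N$ left and right singular vectors.
Put $\Phi=\phi\otimes\phi/|\phi|$ and $\Psi=\psi\otimes\psi/|\psi|$, with
$0/0=0$. All four functions have squared $L^2$-norm $N$. By Cauchy--Schwarz,
\begin{align*}
(N\mu_N)^2&\le\Bigl(\int|\langle\phi(x),\psi(y)\rangle|\,d\eta\Bigr)^2\\
&\le\int|\phi(x)||\psi(y)|\,d\eta\cdot\int\langle\Phi(x),\Psi(y)\rangle\,d\eta.
\end{align*}
The first factor is at most $N$. The integrand of the second is nonnegative, so
by \eqref{EQ:SMOOTH} and \eqref{EQ:VECTOR} the second factor is at most
$M\langle\int\Phi,\int\Psi\rangle+CM^{-s}N$. Using $2/(ab)\le a^{-2}+b^{-2}$,
symmetry, and the orthonormality of the coordinates of $\phi$, we get
\[
\Bigl|\int\Phi\Bigr|^2=\iint\frac{\langle\phi(x),\phi(x')\rangle^2}{|\phi(x)||\phi(x')|}
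\le\iint\frac{\langle\phi(x),\phi(x')\rangle^2}{|\phi(x)|^2}\le1,
\]
and similarly for $\Psi$. Thus $\mu_N^2\le M/N+CM^{-s}$. Choose $M=N^{1/(s+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:MARKOV-COUNT}(a)]
Let $g$ and $g'$ be two subgraphs, and put $h=g-g'$. Steps of measure zero can be
disregarded, so we may take an exhausting sequence $(\PP_i)$ that refines the
steps of both. Let $B_i$ and $B_i'$ be the compressions of $\Ab_g$ and $\Ab_{g'}$
by $\Ebb_{\PP_i}$. The kernel of $B_i$ is $g\,\eta_{\PP_i}$, so
$t_\eta(K_3,g)=\lim_i\tr(B_i^3)$ by Theorem \ref{THM:EXIST}(a), and similarly for
$g'$.

Since $s>2$, the number $\vartheta=s/(2s+2)$ exceeds $1/3$. By Lemma
\ref{LEM:SINGULAR}, the $S_3$-norms of $B_i$ and $B_i'$ are bounded by a constant
depending only on $\eta$. Hence by \eqref{EQ:HOLDER} and the same lemma,
\begin{align*}
|t_\eta(K_3,g)-t_\eta(K_3,g')|^3&=O\Bigl(\sup_i\|B_i-B_i'\|_{S_3}^3\Bigr)\\
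&=O\Bigl(\sum_N\min\bigl(\|\Ab_h\|,N^{-\vartheta}\bigr)^3\Bigr).
\end{align*}
This tends to $0$ with $\|\Ab_h\|$. Finally, Lemma \ref{LEM:CUT} with $R=M^2$
gives
\[
\|\Ab_h\|\le4M^4\|\Ab_h\|_\square+2/M+2CM^{-s}
\]
for every $M\ge1$. So $\|\Ab_h\|\to0$ as $\|\Ab_h\|_\square\to0$, uniformly in
$h$.
\end{proof}

\subsection{Products of graphs}

To prove the negative parts of Theorems \ref{THM:EXIST} and
\ref{THM:MARKOV-COUNT}, we apply the infinite product construction of
\cite{KLS} to the graphs of Section \ref{SEC:EXAMPLES}.

Let $q_1<q_2<\cdots$ be primes, where $q_1$ is large, put
$M_i=\prod_{j\le i}(2q_j)$, and suppose that $\log M_i=o(\log q_{i+1})$. Let
$\nu_i$ be a $1$-regular graphon on a finite probability space $J_i$, with
\[
\nu_i\le2q_i,\qquad\|\nu_i-1\|=O(q_i^{-s_0}).
\]
Let $\eta$ be the product of the corresponding Markov spaces, on $J=\prod_iJ_i$.
The partitions $\PP_i$ by the first $i$ coordinates form a generating sequence,
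and $\eta_{\PP_i}=\nu_1\otimes\dots\otimes\nu_i\le M_i$. Tensor products of
eigenfunctions diagonalize both $\Ab_\eta$ and $\eta_{\PP_i}$, and hence
\[
\|\Ab_\eta-\eta_{\PP_i}\|\le\sup_{j>i}\|\nu_j-1\|\le M_{i+1}^{-s_0+o(1)}.
\]
Taking $W=\eta_{\PP_i}$ for $M_i\le M<M_{i+1}$, and $W=1$ for $M<M_1$, we see
that $\eta$ is $s$-smooth for every $s<s_0$.

\begin{proof}[Proof of Theorem \ref{THM:EXIST}(b)]
Let $\nu_i$ be the normalized adjacency function of one of the polar graphs
$\Gamma_{q_i}^\pm$, so that $s_0=r-2$. We have $t(K_r,\eta_{\PP_i})=\prod_{j\le
i}t(K_r,\nu_j)$. By Lemma \ref{LEM:POLAR}, a factor is at least $3/2$ for the
sign $+$, and at most $1/2$ for the sign $-$. All factors are positive, since
both graphs contain $K_{q_j}$. Choose the signs in sufficiently long alternating
runs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:MARKOV-COUNT}(b)]
Let $\nu_i$ be the normalized adjacency function of the graph $\Gamma_{q_i}$ of
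Section \ref{SSEC:TRIANGLE-EX}, so that $s_0=2$. The measure $\eta^{K_3}$ exists
by Theorem \ref{THM:EXIST}(a). Lemma \ref{LEM:HOST} gives
$t(K_3,\nu_i)=1+O(1/q_i)$, so its total mass $\tau=\prod_it(K_3,\nu_i)$ is
positive.

Let $g_i(x,y)=1$ if the $i$-th coordinates of $x$ and $y$ are adjacent in
$H_{q_i}$, and $g_i(x,y)=0$ otherwise. By Lemma \ref{LEM:EIGEN},
$\|\Ab_{g_i-1/2}\|=O(1/q_i)$. On the other hand,
\[
t_\eta(K_3,g_i)=t(K_3,g_{H_{q_i}})\prod_{j\ne i}t(K_3,\nu_j)\to0,
\]
while $t_\eta(K_3,1/2)=\tau/8$.
\end{proof}

\section{Open problems}

\begin{prob}
Let $r\ge4$. Does the Counting Lemma for $K_r$ hold in every Markov space that is
$s$-smooth for some $s>r-2$? The proof of Lemma \ref{LEM:LINK} uses a single
scale $M$, and a version with many scales would be needed.
\end{prob}

\begin{prob}
Does Theorem \ref{THM:COUNT} extend, with exponent $\Delta$, to every graph with
maximum degree $\Delta\ge3$?
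\end{prob}

\begin{prob}
For which $s$ are the measures of Theorem \ref{THM:EXIST} decreasing and
Markovian in the sense of \cite{KLS}?
\end{prob}

\section{Appendix: jumbled graphs}

A graph $\Gamma$ is {\it $(p,\beta)$-jumbled} if
$\bigl|e(X,Y)-p|X||Y|\bigr|\le\beta\sqrt{|X||Y|}$ for all node sets $X$ and $Y$,
where $e(X,Y)$ counts ordered adjacent pairs. Every $(n,d,\lambda)$-graph is
$(p,\lambda)$-jumbled, so Theorem \ref{THM:SHARP} applies in this setting. In the
other direction, we show that Corollary \ref{COR:REMOVAL} holds for jumbled
graphs with
\[
\beta\le\delta\,\frac{p^{k_r}n}{\log_2(2/p)},
\]
and that Theorem \ref{THM:COUNT} holds with $\delta'=\delta\log_2(2/\delta)$ in
place of $\delta$ in the error term, for all small $\delta$.

\medskip

{\it The operator norm.} Let $\nu=g_\Gamma$, $\eps_0=\delta
p^{k_r-1}/\log_2(2/p)$ and $\tau=p\eps_0$. Write a nonnegative unit vector
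$a\in L^2(\pi)$ as
\[
a=\int_0^{1/\tau}\one_{a>u}\,du+(a-1/\tau)_+.
\]
The last term has $L^1$-norm at most $\tau$. By Cauchy--Schwarz,
$\int_0^{1/\tau}\pi(a>u)^{1/2}\,du\le1+\sqrt{\ln(1/\tau)}$. Applying
jumbledness to the level sets of two such vectors, and using $|\nu-1|\le1/p$, we
get
\[
|\langle a,(\nu-1)b\rangle|\le\eps_0\bigl(1+\sqrt{\ln(1/\tau)}\bigr)^2+2\tau/p.
\]
Hence $\eps=\|\nu-1\|=O(\delta'p^{k_r-1})$.

\medskip

{\it Regularity.} The degree function $x\mapsto\int\nu_x$ is within $\eps$ of $1$
in $L^2$. So the set $X$ where it exceeds $2$ has measure at most $\eps^2$. By
Lemma \ref{LEM:HOST}, the edges and the copies of $K_r$ that meet $X$ have
normalized density $O(\delta')$. We may therefore delete from $H$ all edges
meeting $X$.

Let $\nu'$ be equal to $1$ on pairs meeting $X$, and to $\nu$ elsewhere. Then
$\|\nu'-1\|\le\eps$, and the function $\rho(x)=4-\int\nu'_x$ takes values in
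$[1,4]$. The graphon
\[
\nu''(x,y)=\frac14\Bigl(\nu'(x,y)+\frac{\rho(x)\rho(y)}{\int\rho}\Bigr)
\]
is $1$-regular and bounded by $5/p$. Testing on functions with mean zero gives
$\|\nu''-1\|\le(\eps+\eps^2)/4$. Since $g_H\le4\nu''$, the Counting Lemma follows
from Theorem \ref{THM:KERNEL} as before. The proof of Corollary
\ref{COR:REMOVAL} uses only the Counting Lemma, the smallness of $\|\nu-1\|$, and
the bound $n\ge1/\delta$. The last of these holds because $\beta\ge p$, as one
sees by taking a single node for both sets in the definition of jumbledness.

\begin{thebibliography}{99}

\bibitem{ABSS} P.~Allen, J.~B\"ottcher, J.~Skokan and M.~Stein: Regularity
inheritance in pseudorandom graphs, {\it Random Structures Algorithms} {\bf 56}
(2020), 306--338.

\bibitem{Alon} N.~Alon: Explicit Ramsey graphs and orthonormal labelings, {\it
Electron. J. Combin.} {\bf 1} (1994), R12.

\bibitem{Bog} V.I.~Bogachev: {\it Measure Theory}, Springer (2007).

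\bibitem{BR} B.~Bollob\'as and O.~Riordan: Metrics for sparse graphs, in: {\it
Surveys in Combinatorics 2009}, Cambridge Univ. Press, 211--287.

\bibitem{BVM} A.E.~Brouwer and H.~Van Maldeghem: {\it Strongly Regular Graphs},
Cambridge Univ. Press (2022).

\bibitem{Con} D.~Conlon: A sequence of triangle-free pseudorandom graphs, {\it
Combin. Probab. Comput.} {\bf 26} (2017), 195--200.

\bibitem{CFZ} D.~Conlon, J.~Fox and Y.~Zhao: Extremal results in sparse
pseudorandom graphs, {\it Adv. Math.} {\bf 256} (2014), 206--290.

\bibitem{EFR} P.~Erd\H os, P.~Frankl and V.~R\"odl: The asymptotic number of
graphs not containing a fixed subgraph and a problem for hypergraphs having no
exponent, {\it Graphs Combin.} {\bf 2} (1986), 113--121.

\bibitem{FK} A.~Frieze and R.~Kannan: Quick approximation to matrices and
applications, {\it Combinatorica} {\bf 19} (1999), 175--220.

\bibitem{GT} B.~Green and T.~Tao: The primes contain arbitrarily long arithmetic
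progressions, {\it Ann. of Math.} {\bf 167} (2008), 481--547.

\bibitem{KRSS} Y.~Kohayakawa, V.~R\"odl, M.~Schacht and J.~Skokan: On the
triangle removal lemma for subgraphs of sparse pseudorandom graphs, in: {\it An
Irregular Mind}, Bolyai Soc. Math. Stud. {\bf 21} (2010), 359--404.

\bibitem{KS} M.~Krivelevich and B.~Sudakov: Pseudo-random graphs, in: {\it More
Sets, Graphs and Numbers}, Bolyai Soc. Math. Stud. {\bf 15} (2006), 199--262.

\bibitem{KLS} D.~Kunszenti-Kov\'acs, L.~Lov\'asz and B.~Szegedy: Subgraph
densities in Markov spaces, arXiv:2206.04493.

\bibitem{SSTZ} A.~Sah, M.~Sawhney, J.~Tidor and Y.~Zhao: A counterexample to the
Bollob\'as--Riordan conjectures on sparse graph limits, arXiv:2003.05272.

\bibitem{Simon} B.~Simon: {\it Trace Ideals and Their Applications}, 2nd edition,
Amer. Math. Soc. (2005).

\bibitem{SSV} B.~Sudakov, T.~Szab\'o and V.H.~Vu: A generalization of Tur\'an's
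theorem, {\it J. Graph Theory} {\bf 49} (2005), 187--195.

\end{thebibliography}

\end{document}
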